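# DC transport in 3D Weyl semimetals: How large can the conductivity at the node be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the exact Kubo conductivity of three-dimensional lattice Weyl fermions in a Gaussian potential of small variance $g$. Let $S$ be the least action of a potential that binds a zero mode, and let $\eta_*=e^{-S/g}$. We prove that $\sigma\le e^{o(1/g)}(\eta_*+E^2/\eta_*)$ for Fermi energies $|E|\le\eta_*^{1/2}$, in infinite volume and uniformly down to zero broadening. The DC conductivity at the node is therefore at most exponentially small, in every order of limits. The value of order $1/g$ found in self-consistent and Boltzmann theories is excluded. At the node the exponent of the uniform bound is sharp.

## I. Introduction

Near a three-dimensional (3D) Weyl node the density of states and the Born scattering rate vanish together, which makes the conductivity delicate [1]. Ziegler [2] expressed it through the Fermi energy $E$ and a scattering rate $\eta$. For a large cut-off his weak-scattering formula is of order $\eta+E^2/\eta$. Setting $E=0$ first gives an insulator at weak disorder. Inserting the self-consistent Born rate $\eta\propto gE^2$ gives instead a metal with $\sigma\propto1/g$ as $E\to0$, as do Boltzmann and ladder calculations [3,4]. Ref. [2] leaves open whether a better rate changes this conclusion.

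Nandkishore, Huse and Sondhi [5] argued that rare regions produce an exponentially small density of states and conductivity at the node. Their prediction for the density of states was supported numerically [6], disputed [7], and recently confirmed by an instanton calculation with fluctuations [8]. Their prediction for transport is a scaling argument. Rigorous results exist for a hierarchical model [9], but we know of no bound on the exact DC conductivity that decides between these scenarios.

Here we prove such a bound. Up to a subexponential factor, it is the formula of Ref. [2] evaluated at the nonperturbative rate $\eta_*$.

Our method builds on OpenAI's proof of localization in two dimensions [10]. That work introduces absorbing "ports" in rare resonant cells and closes them, in a hierarchy, with truncated Cauchy laws. Our Lemma 2 is its single-port identity in resolvent form. A related network appears in work on the 3D Anderson model [11]. The constants in Ref. [10] depend on the disorder in an uncontrolled way. The new step here is to build ports from the optimal zero-mode potential. They become available just where the semimetallic regime ends, and closing all ports costs only a factor $e^{o(1/g)}$.

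Sect. II defines the model and states the theorem. Sect. III derives it from two propositions, which are proved in the appendices. Sect. IV compares the result with earlier ones, at the node and away from it.

## II. Model

We regularize the Hamiltonian of Ref. [2] on $\mathbb Z^3$:
$$H=\sum_{j=1}^3\tau_j\sin p_j-U\tau_0 .\tag{1}$$
The $U_x$ are independent Gaussians with mean $E$ and variance $g$. The Kubo formula of Ref. [2] at frequency $\omega=2i\epsilon$ reads, in units of $e^2/h$,
$$\sigma(E,\epsilon)=2\epsilon^2\sum_xx_1^2\,\big\langle {\rm Tr}_2[(H-i\epsilon)^{-1}_{0x}(H+i\epsilon)^{-1}_{x0}]\big\rangle .\tag{2}$$
The DC limit is $\epsilon\to0$.

Rotate the spinor at $x$ by $\prod_j(-i\tau_j)^{x_j\bmod 2}$, as for staggered fermions. Then $H$ becomes two copies of the real symmetric operator $H_0-U$, with
$$(H_0)_{x,x+e_j}=-\tfrac12(-1)^{x_1+\dots+x_j},\qquad H_0^2=\sum_j\sin^2p_j .$$
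A translation by $x$, followed by a sign change of period 2, commutes with $H_0$. We call this map $T_x$. The kernel $G^0=H_0^{-1}$ is a gradient of the lattice Coulomb potential, so $|G^0_{xy}|\le C(1+|x-y|)^{-2}$.

We write $\|\cdot\|$ for the $\ell^2$ norm and $\|\cdot\|_K$ for its restriction to a set $K$. Define
$$S=\inf\{\tfrac12\|V\|^2:\ V\text{ real},\ H_0\varphi=V\varphi\text{ for some }0\ne\varphi\in\ell^2\},\qquad \eta_*=e^{-S/g}.$$

**Theorem.** For every $\theta>0$ there is $g_0>0$ such that, for $g<g_0$,
$$\sigma(E,\epsilon)\le e^{\theta/g}\Big(\eta_*+\frac{E^2}{\eta_*}\Big)\qquad\text{for all }|E|\le\eta_*^{1/2},\ 0<\epsilon\le\eta_* .\tag{3}$$
Moreover, $\sigma(0,\eta_*)\ge e^{-\theta/g}\eta_*$.

From now on $\theta<1/4$ is fixed, $g$ is small and $|E|\le\eta_*^{1/2}$. Constants $C,c>0$ never depend on $g$, $E$, $\epsilon$, the volume, or the port type $j$ introduced below. App. A proves the following facts.

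**Lemma 1.** We have $0.98<S<3.68$. There is a finitely supported $V^*$ with $\frac12\|V^*\|^2<S+\theta/2$ such that:

- its zero mode $\varphi$ is nondegenerate, and $\varphi_0\neq0$;
- for $\xi=V^*\varphi$, no nonzero 2-periodic function is orthogonal to all $T_x\xi$.

## III. Resonant-port approach

The starting point is semimetallic behavior at $\hat\epsilon=e^{-(S-2\theta)/g}$, proved in App. B.

**Proposition 1.** $\sigma(E,\hat\epsilon)\le C(\hat\epsilon+E^2/\hat\epsilon)$ and $\sigma(0,\hat\epsilon)\ge c\hat\epsilon$.

It remains to show that $\sigma$ hardly grows when $\epsilon$ is lowered from $\hat\epsilon$ to zero.

### A. Absorbing sites

Take a torus of large even side $L$ and a complex potential $z$ with ${\rm Im}\,z\ge0$. Put $G=(H_0-z-i\epsilon)^{-1}$ and $a=\epsilon+{\rm Im}\,z$. The Ward identity ${\rm Im}\,G=GaG^\dagger=G^\dagger aG$ shows that $1+2i\sqrt aG\sqrt a$ is unitary. Hence $\|\sqrt aG\sqrt a\|\le1$.

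With $f_x=(L/2\pi)e^{2\pi ix_1/L}$ define
$$I_x=\sum_ya_y|f_x-f_y|^2|G_{xy}|^2,\qquad {\cal E}=\tfrac12\sum_xa_xI_x,\qquad \Phi=L^{-3}\langle{\cal E}\rangle .$$
For $z=U$ we have $8\Phi\to\sigma$ as $L\to\infty$. This follows from the Combes–Thomas bound $|G_{xy}|\le 2\epsilon^{-1}e^{-c\epsilon|x-y|}$, which is uniform in the potential.

**Lemma 2.** As functions of a single value $z=z_x$,
$$I_x(z)=\frac J{|z+\zeta|^2},\qquad {\cal E}(z)={\rm const}+{\rm Re}\frac b{z+\zeta}-\frac m{|z+\zeta|^2},$$
with ${\rm Im}\,\zeta>0$, $|b|\le J$ and $0\le m\le J\,{\rm Im}\,\zeta$.

*Proof.* Treat the real and imaginary parts of $f$ separately, and shift them so that $f_x=0$. Let $G'$ be the resolvent with site $x$ deleted, and let $\phi=\delta_x-G'H_0\delta_x$. Then
$$G=G'-\frac{\phi\phi^T}{z+\zeta},\qquad \zeta=i\epsilon+(H_0G'H_0)_{xx},\qquad {\rm Im}\,\zeta=\epsilon+\sum_{y\ne x}a_y|\phi_y|^2 .$$
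With $F=fa$, the Ward identity gives ${\cal E}={\rm Im\,Tr}(fFG)-{\rm Tr}(FGFG^\dagger)$. Insert $G$ and put $u=\sqrt af\phi$. This yields
$$J=\|u\|^2,\qquad |b|=|u^T(1-2i\sqrt aG'^\dagger\sqrt a)u|,\qquad m=(\phi^\dagger F\phi)^2 .$$
Unitarity and the Cauchy–Schwarz inequality give the bounds. ∎

Three immediate consequences are
$$\Big|\frac{\partial{\cal E}}{\partial\,{\rm Im}\,z_x}\Big|\le3I_x,\qquad|\epsilon\partial_\epsilon{\cal E}|\le6{\cal E},\qquad I_x(z')\le\Big(1+\frac{|z-z'|}{{\rm Im}\,z'}\Big)^2I_x(z).\tag{4}$$

Next let $z_x$ be a real Gaussian with mean $u$ and variance $s^2\le1$. Then
$$\langle(z+\zeta)^{-2}\rangle=-\int_0^\infty te^{it(u+\zeta)-s^2t^2/2}dt=O(|u+is+\zeta|^{-2}).$$
The $m$-term of ${\cal E}$ increases with ${\rm Im}\,z$. For real $z$ it equals $(m/{\rm Im}\,\zeta)\,{\rm Im}(z+\zeta)^{-1}$. Therefore
$$\max\Big\{\Big|\Big\langle\frac{\partial{\cal E}}{\partial\,{\rm Re}\,z_x}\Big\rangle\Big|,\ -\Big\langle\frac{\partial{\cal E}}{\partial\,{\rm Im}\,z_x}\Big\rangle\Big\}\le C\,\frac{1+u^2}{s^2}\,I_x(i).\tag{5}$$

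A *port* is a site with $z_x=s+iw$, where $s$ is real. *Closing* it means replacing $iw$ by a real variable $v$ with law
$$d\kappa_w=\frac{w\sqrt{1-v^2/r^2}}{\pi[w^2+(1-2w/r)v^2]}\,dv,\qquad |v|\le r .$$
Here $r$ is a small constant, fixed in App. C, and $w\ll r$. Let $D$ be the mean change of ${\cal E}$ under closing. We claim that
$$-CwI_x(s+iw)\le D\le Cw\sqrt{I_x(s+iw)I_x(s+i)} .\tag{6}$$

To see this, absorb $s$ into $\zeta$. Put $\gamma=1/(v+\zeta)$ and $\gamma_w=1/(iw+\zeta)$. Stieltjes inversion shows that
$$1/\langle\gamma\rangle=\zeta+w\big(\sqrt{\zeta^2/r^2-1}-\zeta/r\big).$$
The bracket is $i+O(\min(1,|\zeta|))$. Thus $\Delta=|\langle\gamma\rangle-\gamma_w|\le Cw/(|\zeta+iw||\zeta+i|)$. From $\langle|\gamma|^2\rangle\ge|\gamma_w|^2-2|\gamma_w|\Delta$ we get $D\le3J\Delta$. From ${\rm Im}\,\zeta\,\langle|\gamma|^2\rangle=-{\rm Im}\langle\gamma\rangle$ we get $D\ge-2J\Delta-wJ|\gamma_w|^2$. This proves (6).

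### B. Local changes of the potential

Let $\psi=Gh$ for a fixed source $h$. Let $\psi^K$ be the solution with $z$ replaced by $i$ on $K$, and put $N_K=\|\psi^K\|_K$. Note that $N_K$ does not depend on $z$ in $K$.

Unless stated otherwise, the sources are $h=\sqrt{a_y}\,|f_y-f_0|\,\delta_y$ with $|f_y-f_0|>2/g$. Averages of expressions quadratic in $\psi$ include the sum over these $y$. For $|x|\le1/g$,
$$\sum_y|\psi_x|^2\le4I_x,\qquad a_0I_0\le a_0\sum_y|\psi_0|^2+4g^{-2}.\tag{7}$$

We need three tools, valid for any fixed source.

*Comparison.* The resolvent identity gives
$$\psi'=\psi+G'(z'-z)\psi,\qquad\text{hence}\qquad N_K\le(2+\max_K|z|)\,\|\psi\|_K .\tag{8}$$

*Flux conservation.* Add $\sum_kt_k\chi_k$ to $z$, with fixed functions $\chi_k\ge0$ and independent standard Cauchy variables $t_k$. Let $\psi'$ be the solution with all $t_k=i$. For every set $X$,
$$\Big\langle\sum_{x\in X}a_x|\psi_x|^2\Big\rangle_t\le\sum_{x\in X}a_x|\psi'_x|^2+\sum_{k,x}\chi_k(x)|\psi'_x|^2 .\tag{9}$$
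Indeed, $\psi$ is bounded and analytic for ${\rm Im}\,t_k\ge0$, so $\langle\psi\rangle_t=\psi'$. The Ward identity $\sum_xa_x|\psi_x|^2={\rm Im}\,h^\dagger\psi$ then gives equality when $X$ is the whole torus. Now subtract the sites outside $X$, using $\langle|\psi_x|^2\rangle_t\ge|\psi'_x|^2$.

*Real values dominate complex ones.* As a function of one $z_k$, $\psi_x$ has the form $(\alpha z_k+\beta)/(z_k+\zeta)$. Restrict the averages below to $|v|\le w$ and $|U_k|\le1$, bound the denominator from above, and average the numerator. This gives
$$|\psi_x(s+iw)|^2\le C\!\int|\psi_x(s+v)|^2d\kappa_w,\qquad|\psi_x(i)|^2\le Cg^{-1}\langle|\psi_x(U_k)|^2\rangle_{U_k}.\tag{10}$$

### C. Ports hidden in the Gaussian law

Let $d=10^5$ and $Q=[-\ell,\ell]^3$, where $\ell\ge d+3$ and $Q$ contains the support of $V^*$. A *port type* consists of independent real values $v_x$ on $Q\setminus\{0\}$, a center $s(v)$ and a width $w$.

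**Type 0.** Each $v_x$ is uniform within distance $r$ of $V_x^*$. The value $s(v)$ at the origin makes $1-G^0V$ singular, where $V=(v,s)$. The width is $w_0=g^{1/10}$.

The adjugate of $1-G^0V^*$ on $Q$ is a nonzero multiple of $\varphi\xi^T$. The derivative of the determinant with respect to $V_0$ is therefore a nonzero multiple of $\varphi_0^2$. Hence $s(v)=V_0^*+O(r)$ exists.

**Type $j\ge1$.** Put $\lambda_j=2^j/g$, $M_j=\lambda_j^{1/100}$ and $w_j=M_j^{-2d}$. On the wall $\Omega=\{1\le|x|_1\le d\}$, $v_x$ is uniform in $[M_j,2M_j]$. On $\Omega'=Q\setminus(\Omega\cup\{0\})$ it is uniform in $[-1,1]$. The value $s(v)=O(1/M_j)$ makes the restriction of $H_0-V$ to $\Omega\cup\{0\}$ singular.

Let $\mu_j^{\rm o}$ and $\mu_j^{\rm c}$ be the laws on $Q$ with the port open and closed, and let $\mu$ be the Gaussian law. Comparing densities gives $\alpha_j\mu^{\rm c}_j\le\mu/2$ with
$$\alpha_0=e^{-(S+\theta)/g},\qquad\alpha_j=e^{-CM_j^2/g}\quad(j\ge1).$$

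We now build a translation-invariant ensemble. Toss a fair coin at every site. Call $x$ a *center* if it is the only site of $x+2Q$ that shows heads. Centers have a density $c_\ell>0$, and their windows $x+Q$ are disjoint. Independently, give each site a *flag* of type $j$ with probability $p_j$, and put $p=\sum_jp_j$. The window of a flagged center is drawn from
$$\mu+\alpha_j(\mu_j^{\rm o}-\mu_j^{\rm c}).$$
All other sites are Gaussian. Ports of type $j$ then have density $n_j=c_\ell\alpha_jp_j$, and we recover model (1) when all $n_j$ vanish. By (10):

**(W)** The averages of any $|\psi_x|^2$ over a flagged window and over a Gaussian window agree up to a constant factor.

Let $\langle\cdot\rangle_j$ be the average given that $0$ is a center, with $v$ drawn from type $j$. Define
$${\cal I}=\langle I_0\rangle,\quad{\cal R}=\langle I_0(i)\rangle+g^{-2},\quad e_j=w_j\langle I_0(s+iw_j)\rangle_j,\quad\tilde e_j=\langle I_0(i)\rangle_j .$$
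The definition of $\Phi$ gives the first two bounds below. The third follows from (7), (10) and (W):
$$\epsilon{\cal I}\le2\Phi,\qquad n_je_j\le2\Phi,\qquad{\cal R}\le Cg^{-1}{\cal I}+Cg^{-2}.\tag{11}$$

Differentiating the flag probabilities shows that $D_j=-\partial\Phi/\partial n_j$ equals $\langle D\rangle_j$. By (4) and (6),
$$|D_j|\le Ce_j,\qquad D_j\le C\sqrt{w_je_j\tilde e_j},\qquad e_0\le C\tilde e_0/w_0 .\tag{12}$$

For $\partial_\epsilon\Phi$ we use (5) at sites outside flagged windows. Inside a flagged window we use (4), and then remove the flag with (W). This covers every source except the port itself, which contributes at most $C/\epsilon$ to $I_x$. Hence
$$-\epsilon\,\partial_\epsilon\Phi\le Cg^{-1}\epsilon{\cal R}+Cp\,\Phi+C\sum_jn_j .\tag{13}$$

We choose the densities
$$n_0=g^{-2}\min(\epsilon,\epsilon_0),\qquad n_j=\lambda_j^{205}\min(\epsilon,\epsilon_j),\tag{14}$$
where $\epsilon_0=e^{-(S+2\theta)/g}$ and $\epsilon_j=e^{-M_j^3/g}$ for $j\ge1$. They give $p\le\min(\epsilon,\epsilon_0)^c$. App. C proves that the ports absorb enough flux to pay for the errors in (12) and (13).

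**Proposition 2.** Let $\epsilon\le\hat\epsilon$, and let the densities be at most (14).

1. $\tilde e_j\le Cg^{-1}{\cal R}$ for $j\ge0$, and $e_j\le Cg^{-1}{\cal R}$ for $j\ge1$.
2. ${\cal R}+\tilde e_0\le Ce_0+g^3{\cal I}+Cg^{-2}$.
3. If $j\ge1$ and $\epsilon\le\epsilon_j$, then ${\cal R}\le\lambda_j^{200}e_j+\lambda_j^{-5}{\cal I}+Cg^{-2}$.

Part 1 and (12) imply
$$|D_j|\le Cg^{-2}{\cal R},\qquad D_0\le Cg^{-1}{\cal R},\qquad D_j\le C\lambda_j^{-1000}g^{-1}{\cal R}\quad(j\ge1).\tag{15}$$

### D. Proof of the theorem

For $\epsilon\ge\epsilon_0$, both claims follow from Proposition 1 and (4), with a constant multiple of $\theta$ in place of $\theta$. Now fix a target $\epsilon_f<\epsilon_0$, and keep only the finitely many types with $\epsilon_j\ge\epsilon_f$.

*Step 1: open the ports.* At $\epsilon=\hat\epsilon$ raise the densities linearly from zero to (14). By (11) and (15), $\Phi$ changes at a rate at most $g^{-C}\epsilon_0(\Phi/\hat\epsilon+1)$. So $\Phi+\hat\epsilon$ at most doubles.

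*Step 2: lower $\epsilon$ to $\epsilon_0$.* The densities stay fixed. By (4) this costs a factor $e^{24\theta/g}$.

*Step 3: lower $\epsilon$ to $\epsilon_f$ along (14).* By (13) and (15),
$$-\epsilon\frac{d\Phi}{d\epsilon}\le\big[Cg^{-1}\epsilon{\cal R}+n_0D_0\big]+Cp\,\Phi+C\sum_jn_j .$$
For $\epsilon\ge\epsilon_1$ use $D_0\le C\sqrt{w_0}(e_0+\tilde e_0)$, part 2 and (11). The bracket is then at most $Cg^{1/20}\Phi+Cg^{-4}\epsilon$.

For $\epsilon_{j+1}\le\epsilon\le\epsilon_j$ with $j\ge1$ use (15), part 3 and (11). The bracket is then at most
$$Cg^{-3}\epsilon{\cal R}\le C\lambda_j^{-2}\Phi+Cg^{-5}\epsilon .$$
Integrated against $d\epsilon/\epsilon$, the additive terms give at most $g^{-C}\epsilon_0$. The coefficient of $\Phi$ gives at most
$$Cg^{1/20}\ln\frac1{\epsilon_1}+C\sum_{j\ge1}\lambda_j^{-2}\ln\frac1{\epsilon_{j+1}}+C\le Cg^{-0.98}.$$
Thus $\Phi+\hat\epsilon$ grows by a factor $e^{o(1/g)}$, uniformly in $\epsilon_f$.

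*Step 4: close the remaining ports.* Lower $n_0$ to $g^3\epsilon_f$. This costs a factor $g^{-C}$, because $|n_0D_0|\le C\Phi$. Then scale all densities linearly to zero. By (11) and (15), $\Phi$ grows at a rate at most $C(\Phi+\epsilon_f)$.

We are back at model (1), and all bounds are uniform in $L$. Hence
$$\sigma(E,\epsilon_f)\le e^{25\theta/g}(\hat\epsilon+E^2/\hat\epsilon)\le e^{27\theta/g}(\eta_*+E^2/\eta_*).$$
Since $\theta$ is arbitrary, the theorem follows. ∎

## IV. Results and discussion

### A. Transport at the node

The bound (3) is uniform in $E$ and $\epsilon$. It therefore covers every way of approaching the node:
$$\limsup_{(E,\epsilon)\to(0,0)}\sigma(E,\epsilon)\le e^{-(S-o(1))/g}\qquad(g\to0).$$
In the approximate theories, one order of limits gives a conductivity that diverges as $g\to0$. In the exact theory, every order gives a value that vanishes faster than any power of $g$.

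The lower bound in the theorem fixes the exponent of the largest conductivity reached below the scale $\eta_*$:
$$\lim_{g\to0}\ g\ln\sup_{0<\epsilon\le\eta_*}\sigma(0,\epsilon)=-S .$$

### B. Transport away from the node

For small $\theta$ and $|E|\le e^{-(S/2+\theta)/g}$, Eq. (3) gives $\sigma\le2e^{-\theta/g}$. A Boltzmann plateau of height $1/g$ can therefore not begin before $|E|=e^{-(S/2+o(1))/g}$. The form $\eta_*+E^2/\eta_*$ agrees with the scaling picture of Ref. [5].

| Approach | Scattering rate near the node | DC conductivity as $E\to0$ |
|---|---|---|
| Boltzmann and ladder theories [3,4] | $\propto gE^2$ | $\propto1/g$ |
| Weak-scattering formula [2] | $0$ or $\propto gE^2$ | $0$ or $\propto1/g$, by order of limits |
| Rare-region scaling [5] | exponentially small | exponentially small (heuristic) |
| Eq. (3) | not assumed | $\le e^{-(S-o(1))/g}$ (proved) |

## V. Conclusions

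For the lattice model (1), the weak-disorder metal with nodal conductivity of order $1/g$ does not exist. The exact conductivity obeys the weak-scattering formula as an upper bound, with the rate $e^{-S/g}$ and a subexponential prefactor.

The result has three limits. First, we give no lower bound at $\epsilon=0$, so the node may be an exponentially poor metal or an Anderson insulator. Second, model (1) includes scattering between nodes, and Lemma 2 uses its real scalar form. An isolated continuum cone is not covered. Third, the threshold $g_0$ comes partly from compactness arguments and is not explicit.

## Appendix A: Zero modes

Watson's integral gives $\gamma_0^2=\|G^0\delta_0\|^2=1.0109\ldots$ The operator $G^0V$ has Hilbert–Schmidt norm $\gamma_0\|V\|$, and its norm on $\ell^\infty$ is at most the same number.

Every bounded solution of $\varphi=G^0V\varphi$ lies in $\ell^2$. Indeed, split $V=V'+V''$ with $V'$ finitely supported and $\gamma_0\|V''\|<1$. Then $\varphi=(1-G^0V'')^{-1}G^0V'\varphi$.

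*Bounds on $S$.* The kernel $G^0$ connects only sites of opposite parity. The eigenvalue $1$ of $G^0V$ is thus accompanied by $-1$, so $\gamma_0^2\|V\|^2\ge2$ and $S>0.98$. For neighbors, $|G^0_{xy}|=1/3$. A value $u$ at one site and $u'$ at its six neighbors therefore bind a zero mode if $uu'=3/2$. Optimizing gives $S\le\frac32\sqrt6<3.68$.

*Finite support suffices.* Suppose $V$ has a zero mode $\varphi$ and an action below the infimum over finitely supported potentials. Its truncations $V_n$ then have no zero mode, even after adding $t\delta_x+t'\delta_y$ with $|t|,|t'|\le c$. For $G^n=(1-G^0V_n)^{-1}G^0$ this means
$$1-tG^n_{xx}>0,\qquad(1-tG^n_{xx})(1-t'G^n_{yy})>tt'(G^n_{xy})^2 .$$
So the entries of $G^n$ are uniformly bounded. Then $\varphi=G^n(V-V_n)\varphi$ tends to zero pointwise, a contradiction.

*Nondegeneracy.* Take a finitely supported $V$ that binds a zero mode and has action below $S+\theta/4$. Whenever some zero mode vanishes at a site of the support, set $V=0$ there. When this process stops, the zero mode is nondegenerate.

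On the support we now have $V=\xi/(G^0\xi)$. A small change of $\xi$ changes $V$ slightly and keeps a nondegenerate zero mode. Since $G^0\ne0$ between neighbors, we can make $G^0\xi$ nonzero at a site next to the support. We can then add that site to the support, with a tiny value of $\xi$. Repeat this until the support meets all eight cosets of $2\mathbb Z^3$.

The eight coset sums of $\xi$ can now be varied in an open set. The determinant of their eight signed translates is a polynomial in these sums, and it is nonzero for $\xi=\delta_0$. A generic choice, translated so that $0$ lies in the support, proves Lemma 1. ∎

## Appendix B: The semimetallic regime

We first remove the near-resonant clusters and then restore them. The use of Gaussian concentration in a resolvent bootstrap is inspired by Ref. [12].

Write $U=E+V+V'$ with independent centered Gaussians of variances $g-g^2$ and $g^2$. Let $\Lambda_\rho=[-\rho,\rho]^3$, where $\rho$ is a large constant, and let $\beta^2=2S-\theta$. Define
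$$\Theta_x=V_x\min\big(1,\beta/\|V\|_{x+\Lambda_{2\rho}}\big),\qquad W=\Theta+V'.$$
Then $\|\Theta\|_{x+\Lambda_\rho}\le\beta$ for every $x$. Covering $y+\Lambda_{2\rho}$ by eight cubes of side $2\rho$ gives
$$\sum_{x\in y+\Lambda_{2\rho}}V_x^2/\|V\|^2_{x+\Lambda_{2\rho}}\le8 .$$
So $V\mapsto\Theta$ is Lipschitz in $\ell^2$ with constant $1+\sqrt8$. In particular, $W$ obeys a Poincaré inequality with constant $17g$.

We work on $\mathbb Z^3$ with $\epsilon=\hat\epsilon$ and potential $E+tW$, $0\le t\le1$. Put $Y_x=\sum_y|G_{xy}|^2$. The bootstrap hypothesis is
$${\rm Prob}(Y_0>2\rho)\le\epsilon^{20}\qquad\text{for all }|E|\le\eta_*^{1/2}.\tag{B1}$$

**Consequences of (B1).** In the spinor form (1), $u=e^{-ikx}G\,e^{ik\cdot}$ is a stationary $2\times2$ matrix field with mean $\hat G(k)$. It is bounded by $C\epsilon^{-4}$. For a unit spinor $e$, averaging the equation for $u$ gives $\langle|ue|^2\rangle\ge c$. The Poincaré inequality and stationarity give
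$${\rm Var}(u_0e)\le17g\langle Y_0|u_0e|^2\rangle\le Cg\langle|u_0e|^2\rangle .$$
Hence $\hat G$ is invertible, and $u=(1+F)\hat G$ with $\langle F\rangle=0$ and $\langle\|F\|^2\rangle\le Cg$. The same holds for the field $u'$ built from $G^\dagger$.

With the bounded operator $J_k=\partial_k(e^{-ikx}He^{ikx})$ we have
$$\partial_E\hat G=\langle u'^\dagger u\rangle,\qquad\partial_k\hat G=-\langle u'^\dagger J_ku\rangle,\qquad{\rm Im}\,\hat G=\epsilon\langle u^\dagger u\rangle .$$
Write $\hat G^{-1}=\vec\tau\cdot\sin\vec k-E-i\epsilon-\Sigma$. The terms linear in $F$ average to zero. Thus $\partial_k\Sigma$ and $\partial_E\Sigma$ are $O(g)$, and ${\rm Im}\,\Sigma=O(g\epsilon)$.

The law of $W$ is invariant under $W_x\to-W_{-x}$. Therefore the Hermitian part $\Sigma_0+\vec\tau\cdot\vec\Sigma$ vanishes at each node when $E=0$. Near a node, $\vec q=\sin\vec k-\vec\Sigma$ is a bi-Lipschitz coordinate. The Hermitian part of $\hat G^{-1}$ has the eigenvalues $\pm|q|-E-\Sigma_0$, whose radial slopes are $\pm1+O(g)$.

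Let $\Delta(k)$ be the smaller of their moduli. The set $\{\Delta\le s\}$ has volume at most $Cs(s+|E|)^2$, and $\|\hat G\|\le C/(\epsilon+\Delta)$. Consequently, for $s\ge|E|+\epsilon$,
$$\int\|\hat G\|^4dk\le C\frac{\epsilon^2+E^2}{\epsilon^3},\qquad\int_{|\sin\vec k|\le s}\|\hat G\|^2dk\le C\Big(s+\frac{E^2}\epsilon\Big).$$
Since $E^2/\epsilon\to0$, Plancherel's theorem gives, uniformly in $t$ and $E$,
$$\langle\|(G-G^0)\delta_0\|^2\rangle\to0\qquad(g\to0).\tag{B2}$$

Another use of the Poincaré inequality and stationarity gives
$$\sum_xx_1^2\,{\rm Var}\,G_{0x}\le68g\Big\langle Y_0\sum_xx_1^2|G_{0x}|^2\Big\rangle\le Cg\sum_xx_1^2\langle|G_{0x}|^2\rangle+\epsilon .$$
Up to an error $O(\epsilon^3)$, the conductivity is thus comparable to $\epsilon^2\int\|\partial_{k_1}\hat G\|^2dk$. This is at most $C(\epsilon+E^2/\epsilon)$. At $E=0$ the region $|k|\le\epsilon$ contributes at least $c\epsilon$.

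**Closing the bootstrap.** The vector $\varphi=GG^\dagger\delta_x/Y_x$ satisfies
$$\varphi_x=1,\qquad\|G^{-1}\varphi\|=Y_x^{-1/2},\qquad|\varphi_y|^2\le Y_y/Y_x .$$
Suppose $Y_0>\rho$, and start at $x=0$. If $|\varphi_y|>2$ for some $y$, move to $y$. Each move quadruples $Y$, and it is shorter than $\epsilon^{-2}$ by the Combes–Thomas bound. Since $Y\le\epsilon^{-2}$, the process stops within distance $\epsilon^{-3}$.

Thus ${\rm Prob}(Y_0>\rho)\le C\epsilon^{-9}{\rm Prob}({\cal B})$. Here ${\cal B}$ is the event that some $\varphi\in\ell^2$ has $\varphi_0=1$, $\|\varphi\|_\infty\le2$ and $\|G^{-1}\varphi\|\le\rho^{-1/2}$.

Call $W$ typical if $\sum_{y\in\Lambda_\rho}(W_y^2+\|(G-G^0)\delta_y\|^2)\le\rho^{-2}$. By (B2) this has probability at least $1/2$. By Gaussian isoperimetry and the tail bound for $V'$, the following hold outside an event of probability $\epsilon^{30}$:

- $tW=t\tilde W+h$, with $\tilde W$ typical and $\|h\|\le C_0$, where $C_0$ is independent of $\rho$;
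- $\|V'\|_{\Lambda_\rho}\le1/\rho$, so that $\|h\|_{\Lambda_\rho}\le\beta+2/\rho$.

If ${\cal B}$ also occurs, applying the resolvent for $\tilde W$ gives $|\varphi-G^0h\varphi|\le C_0'\rho^{-1/2}$ on $\Lambda_\rho$, with $C_0'$ independent of $\rho$.

Suppose such pairs $(\varphi,h)$ existed for arbitrarily large $\rho$. Pass to pointwise limits; then $h\varphi$ converges weakly in $\ell^2$. We obtain a bounded $\varphi=G^0h\varphi$ with $\varphi_0=1$ and $\frac12\|h\|^2<S$. By App. A this is an $\ell^2$ zero mode, which is impossible. So we can fix $\rho$, independently of $g$, such that no pair exists.

Hence (B1) improves itself to ${\rm Prob}(Y_0>\rho)\le C\epsilon^{21}$. It holds at $t=0$, and $Y_0$ is continuous in probability in $t$, uniformly in $E$. Therefore (B1) holds at $t=1$.

**Restoring the clusters.** On the torus put $z=E+W+t(V-\Theta)$. Then
$$\frac{d\Phi}{dt}=\Big\langle(V_0-\Theta_0)\,\frac{\partial{\cal E}}{\partial\,{\rm Re}\,z_0}\Big\rangle .$$
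Let $K=\Lambda_{4\rho}$. We may assume $|V|,|V'|\le1/g$ on $K$. The complement has probability at most $e^{-c/g^3}$, while $I_0$ and $N_K$ are bounded by powers of $1/\epsilon$.

Apply (5) to $V'_0$, then (7), and then (9) to the other $V'_x$ in $K$. The conditional density of each $z_x$ is at most $Cg^{-3}$ times the Cauchy density. We obtain
$$|d\Phi/dt|\le g^{-C}\big\langle(N_K^2+1)\,{\bf 1}(\|V\|_{\Lambda_{2\rho}}>\beta)\big\rangle+\epsilon^2 .$$
The event in the indicator is independent of $N_K$ and has probability at most $e^{-(S-\theta)/g}$. By (7) and (8), $\langle N_K^2\rangle\le g^{-C}(\Phi/\epsilon+1)$. So $|d\Phi/dt|=o(1)(\Phi+\epsilon)$, which proves Proposition 1. ∎

## Appendix C: Flux into the ports

Let $F\ge0$ be a function of $z$ outside $Q$. Then
$$\langle F;\ \text{no flag in }4Q\rangle\le\langle F\rangle_j\le C\langle F\rangle .\tag{C1}$$
The upper bound holds because $0$ is a center with probability $c_\ell$. The lower bound holds because, without flags in $4Q$, the coins in $2Q$ do not affect $z$.

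We also use Kolmogorov's bound, familiar from the fractional-moment method [13]. Let $m(t)$ be bounded and analytic, with ${\rm Im}\,m>0$, for ${\rm Im}\,t_k\ge0$. For independent Cauchy variables $t_k$,
$$\langle|m|^{1/2}\rangle_t\le\sqrt2\,|m(i,\dots,i)|^{1/2}.\tag{C2}$$
This is the mean value property of ${\rm Re}\sqrt{-im}\ge|m/2|^{1/2}$.

### 1. Proof of part 1

Let $\partial$ denote the two outermost layers of $Q$, and suppose that $z_0$ does not depend on $v$ there. This covers $z_0=i$, and also $z_0=s+iw_j$ for $j\ge1$. By (9), the average of $a_0|\psi_0|^2$ over $v_\partial$ is at most $C\|\sqrt{a'}\psi'\|_Q^2$. The primes refer to setting $z=i$ on $\partial$.

Let $\chi$ be the indicator of the outermost layer together with the exterior of $Q$. Then
$$\psi'=\chi\psi^Q-G'[H_0,\chi]\psi^Q .$$
The commutator is supported on $\partial$, where $a'\ge1$. Hence $\|\sqrt{a'}\psi'\|_Q\le CN_Q$. With (7) this gives
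$$\tilde e_j\le C\langle N_Q^2\rangle_j+4g^{-2},\tag{C3}$$
and the same bound for $e_j$ when $j\ge1$.

Now fill the window with Gaussians, as happens when $0$ has no flag. With probability at least $1/2$ we have $|z_x|\le1$ and $|G_{xx}|=|z_x+\zeta|^{-1}\le Cg^{-1/2}$ on all of $Q$. On this event (8) gives
$$N_Q^2\le9\|\psi\|_Q^2\le Cg^{-1}\sum_{x\in Q}N_{\{x\}}^2 .$$
By (7) and translation invariance, $\langle N_Q^2\rangle_j\le Cg^{-1}{\cal R}$. ∎

### 2. Atypical surroundings

Put $R=g^{-2/5}$ and $R'=g^{-9/20}$, and let $B_s$ be the Euclidean ball of radius $s$. Below, $X$ is either $\{0\}$ or $Q$.

**Lemma 3.** Let ${\cal B}$ be the event that $B_{2R'}$ contains a flag or that some further condition fails. Suppose that, without such flags, the condition fails with probability at most $q$, whatever $z$ is outside $B_{R'}$. Then
$$\langle N_X^2;{\cal B}\rangle\le g^{-C_1}(p+q)^{1/4}\,{\cal I},$$
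where $C_1$ depends only on $\ell$.

*Proof.* Let $K$ be the centered cube of side $g^{-1/2}$, enlarged by the flagged windows that meet it. Put $Z=1+\max_K|z|$. The difference $u=\psi^X-\psi^K$ has a source in $K$ of norm at most $ZN_K$. The Ward identity gives $\|u\|_X^2\le ZN_K\|u\|_K$. With (8) we get
$$N_X^2\le CZ^2N_K\|\psi^X\|_K .$$

Condition on the coins, on the flags outside $B_{2R'}$ and on $z$ outside $K$. This fixes $K$ and $N_K$. Conditionally, ${\cal B}$ has probability at most $g^{-2}p+q$, and $\langle Z^8\rangle\le g^{-2}$. Also $Z\le2$ with probability at least $1/2$. Hence (8) gives $\langle N_K^2\rangle\le g^{-2}{\cal I}$.

Finally, apply (W) to the boundedly many flagged windows that meet $X$, and apply (10) to each site of $X$. This gives $\langle\|\psi^X\|_K^2\rangle\le g^{-|Q|-2}{\cal I}$. Two uses of the Cauchy–Schwarz inequality finish the proof. ∎

### 3. Regular sites

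Let $\xi$ be either the vector of Lemma 1 or $\delta_0$. Given $A$, call $x$ *regular* for $\psi$ if:

- there is no flag in $x+4Q$;
- on $x+Q$ we have $|z|\le w_0$, and all entries of $G-G^0$ are at most $Aw_0$ in modulus;
- $|(T_x\xi)^T\psi|\ge A^{-1}\|\psi\|_{x+Q}$.

Put ${\cal A}=\langle\|\psi\|_Q^2;\ 0\text{ regular}\rangle$, where the sum now runs over all sources $y\notin Q$.

**Lemma 4.** For every $\nu$ there is an $A$, independent of $r$, such that $\langle N_X^2\rangle\le Cw_0^{-1}{\cal A}+g^\nu{\cal I}$.

*Proof.* Let $B=B_R$ and $t_0=g^{1/2}R^{-3/2}$, so that $t_0R^3=1/w_0$. Write $z=z^\circ+t\,{\bf 1}_B$, where $t$ is the mean of $z-E$ over $B$. By Lemma 3 we may assume that $B_{2R'}$ has no flag and that $|z^\circ|\le g^{0.49}$ on $B_{R'}$. Given $z^\circ$, the variable $t$ is Gaussian with a width comparable to $t_0$.

*Interior estimates.* For complex $|t|\le t_0$ with ${\rm Im}\,t\ge0$, put $G^{B}=(1-G^0(z+i\epsilon){\bf 1}_B)^{-1}G^0$. Since $Rg^{0.49}\to0$, the Neumann series gives, on $B$,
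$$|G^B_{xy}|\le C(1+|x-y|)^{-2},\qquad|G^B_{xy}-G^0_{xy}|\le Cg^{0.49}.$$
Let $\chi$ be a cut-off supported in $B_{R-1}$, equal to 1 on $B_{3R/4}$, with slope $O(1/R)$. For $x\in B_{2R/3}$ the vector $b_x=[H_0,\chi]G^B\delta_x$ has norm $O(R^{-3/2})$, and $G\delta_x=\chi G^B\delta_x-Gb_x$. For $x,y\in B_{2R/3}$ it follows that
$$|\psi_x|^2\le CR^{-3}\|\psi\|_B^2,\qquad G_{xy}=G^0_{xy}+b_x^TGb_y+O(g^{0.49}).\tag{C4}$$

At $t=it_0$ we have $|b_x^TGb_y|\le CR^{-3}/t_0=Cw_0$. Apply (C2) to $u^T(G-G^0)u$ for real $u$, and use polarization and Markov's inequality. For at least half of the values $t\in[-t_0,t_0]$, the second regularity condition then fails at no more than $CA^{-1/2}R^3$ sites of $B_{R/2}$. Call these values of $t$ good.

*Flux.* Apply (9) to the shift on $B\setminus X$, which is dominated by a Cauchy variable of width $t_0$. Then use (8), the bound $\|\sqrt{a'}G'\sqrt{a'}\|\le1$ and (C4). For every real $|t|\le t_0$ we get
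$$\langle N_X^2\,|\,z^\circ\rangle\le C\big(t_0\|\psi(t)\|_B^2+\|\psi(t)\|_X^2\big)\le Ct_0\|\psi(t)\|_B^2 .\tag{C5}$$

*Doubling.* We claim that for such $t$ at least one of the following holds:
$$\|\psi\|_B^2\le g^{\nu+2}\|\psi\|^2_{B_{R'}},\qquad\sum_{x\in B_{R/2}}|(T_x\xi)^T\psi|^2\ge c_\nu\|\psi\|_B^2 .\tag{C6}$$
We use the compactness argument of Lin and Shen [14]. Put $n(s)=\|\psi\|^2_{B_s}$. If the first bound fails, then $n(2s)\le4^mn(s)$ for some $s=2^kR\le R'/2$ with $k\ge0$, where the integer $m$ depends only on $\nu$.

For small $g$ this implies $n(s)\le4^mn(s/2)$. Otherwise take counterexamples with $g\to0$, rescale them by $s$ and normalize them on $B_s$. We have
$$\|H_0\phi\|^2=\tfrac14\sum_j\|\phi(\cdot+2e_j)-\phi\|^2 .$$
Applied to cut-off copies of $\psi$, this identity makes the eight coset components of $\psi$ compact in $L^2_{\rm loc}(B_2)$. The limit $u\neq0$ is harmonic, because $sg^{0.49}\to0$.

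For a harmonic function, $n_u(s)=\int_{B_s}|u|^2=\sum_kc_ks^{2k+3}$ with $c_k\ge0$. The limit satisfies $n_u(2)\le4^mn_u(1)$ and $n_u(1)\ge4^mn_u(1/2)$. The equality case of the Cauchy–Schwarz inequality forces a single power, with $2k+3=2m$. This is impossible by parity.

Iterating gives $n(2R)\le4^mn(R)$. If no $c_\nu$ existed, the same compactness at $s=R$ would give a harmonic $u\ne0$ whose values on $B_{1/2}$ are orthogonal to the coset sums of all $T_x\xi$. By Lemma 1, $u$ would vanish on $B_{1/2}$, and hence everywhere. This proves (C6).

Now let $t$ be good, and suppose that the second bound in (C6) holds. By (C4), the irregular sites contribute at most $CA^{-1/2}\|\psi\|_B^2$ to its left side. For large $A$ we obtain
$$\|\psi\|_B^2\le C\sum_{x\in B_{R/2}\ \rm regular}\|\psi\|^2_{x+Q}.$$
Insert the two alternatives into (C5) and average over good $t$. Translation invariance and $t_0R^3=1/w_0$ give the lemma. ∎

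### 4. Proof of part 2

Use Lemma 4 with $\nu=4$ and $\xi=V^*\varphi$. Suppose that $0$ is regular, and replace $z$ on $Q$ by an open port of type 0. On $Q$ the new solution is $\psi'=[1-G(z'-z)]^{-1}\psi$.

The matrix in brackets equals $1-G^0V+O(w_0)$, so its determinant is $O(w_0)$. Row 0 of its adjugate is a fixed nonzero multiple of $\xi^T$, plus $O(r)+o(1)$. We now fix $r$ small compared with $1/A$. Then $|\psi'_0|\ge c\|\psi\|_Q/w_0$.

By (C1), $e_0\ge c{\cal A}/w_0$. Lemma 4, together with (7), (C1) and (C3), gives part 2. ∎

### 5. Proof of part 3

Let $P$ be a polynomial that is affine in each of $k$ variables, and let $\|P\|$ be its maximum modulus on the polydisc of radius 2. For a Cauchy variable, $\langle|\alpha v+\beta|^{-1/2}\rangle\le C(|\alpha|+|\beta|)^{-1/2}$. Take independent variables whose densities are at most $\kappa$ times the Cauchy density. Iteration gives
$${\rm Prob}(|P|<\|P\|/T)\le(C\kappa)^kT^{-1/2}.\tag{C7}$$

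Now let ${\cal D}=\det(H_0-z-i\epsilon)$, regarded as a function of $k$ of the $z_x$. If these all lie in $\{i,2i\}$, then
$$\|{\cal D}\|\le5^k|{\cal D}(z)|.\tag{C8}$$
This follows from ${\cal D}(z')/{\cal D}(z)=\det(1-G(z'-z))$ and $\|\sqrt aG\sqrt a\|\le1$. It remains true if a site is deleted, or if some variables are measured in units of $M=M_j$.

*Flux through the wall.* Fix $z\in\{i,2i\}$ on $\Omega'$, and eliminate all sites outside $\Omega\cup\{0\}$. This leaves
$$(H_0-z-i\epsilon-\Gamma)\psi=\tilde h .$$
Here $\Gamma$ and $\tilde h$ are supported on $|x|_1=d$, with ${\rm Im}\,\Gamma\ge0$ and $\|\Gamma\|\le3$. Let ${\cal P}$ be the maximum of $\|\tilde h\|$ over the choices on $\Omega'$. It depends only on the exterior of $Q$.

As in Lemma 2, write $\psi_0=u/(z_0+\zeta)$ with $u=(H_0G'h)_0$. For $z\in\{iM,2iM\}$ on $\Omega$, the Neumann series gives
$$u=2^{-d}\sum_{\rm paths}\pm\,\tilde h_x\prod_{y\in{\rm path}\setminus\{0\}}z_y^{-1}+O(M^{-d-1}\|\tilde h\|).$$
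The sum runs over shortest paths from $0$ to sites $x$ with $|x|_1=d$. Different paths give different monomials. Hence $|u|\ge cM^{-d}{\cal P}$ for some choice of the complex values.

By Cramer's rule, $u$ is a polynomial of the above kind divided by a determinant. So (C7) and (C8) give $|u|\ge cM^{-d}{\cal P}$ also for the real values of type $j$, with probability at least $0.9$.

The Schur formula gives $s+\zeta=O(\epsilon)+b^TG'b$, where $b$ is supported on $\Omega'$ and $\|b\|\le CM^{-d}$. By (C2), the entries of $G'$ on $\Omega'$ are bounded by a constant with probability at least $0.9$. Since $\epsilon\le w_j=M^{-2d}$, we then have $|s+iw_j+\zeta|\le Cw_j$. With (C1) it follows that
$$e_j\ge c\,\langle{\cal P}^2;\ \text{no flag in }4Q\rangle ,\tag{C9}$$
where all sources outside $Q$ may be included.

*Comparison with a Gaussian window.* Write $\psi_0=P/{\cal D}$ in the unscaled variables $z_Q$. On $\{i,2i\}^Q$ we have $|\psi_0|\le{\cal P}$. Interpolation gives $\|P\|\le C{\cal P}\|{\cal D}\|$. So for every $z_Q$,
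$$|\psi_0|\le C{\cal P}\,\frac{\|{\cal D}\|}{|{\cal D}(z)|}\prod_{x\in Q}(1+|z_x|).\tag{C10}$$

Take $z_0=i$ and Gaussian values on the rest of $Q$. By (C7), (C8) and (C10), the event $N_{\{0\}}>T{\cal P}$ has probability at most $g^{-|Q|}T^{-1/4}$. Lemma 3 and (C9) give
$$\langle N_{\{0\}}^2\rangle\le CT^2e_j+g^{-C_2}(T^{-1/16}+p^{1/4})\,{\cal I},$$
where $C_2$ depends only on $\ell$. Choose $T=\lambda_j^{96}$, and note that $p\le\epsilon_j^c\le\lambda_j^{-24}$. With (7), this proves part 3 when $\lambda_j\ge2g^{-C_2}$.

For smaller $\lambda_j$ use Lemma 4 with $\xi=\delta_0$ and $\nu=5C_2+1$. If $0$ is regular, then $G$ is bounded on $Q$, so $\|{\cal D}\|\le C|{\cal D}(z)|$. Then (C10) gives $\|\psi\|_Q\le A|\psi_0|\le C{\cal P}$. By (C9), ${\cal A}\le Ce_j$. Lemma 4 and (7) now give part 3 in this range as well. ∎

## References

1. E. Fradkin, Phys. Rev. B **33**, 3257 and 3263 (1986).
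2. K. Ziegler, *Quantum transport in 3D Weyl semimetals: Is there a metal-insulator transition?*, arXiv preprint (January 2015).
3. R. R. Biswas and S. Ryu, Phys. Rev. B **89**, 014205 (2014).
4. Y. Ominato and M. Koshino, arXiv:1309.4206.
5. R. Nandkishore, D. A. Huse and S. L. Sondhi, arXiv:1307.3252.
6. J. H. Pixley, D. A. Huse and S. Das Sarma, arXiv:1602.02742.
7. M. Buchhold, S. Diehl and A. Altland, arXiv:1805.00018.
8. J. H. Wilson, arXiv:2609.30372.
9. G. Antinucci, L. Fresta and M. Porta, Ann. Henri Poincaré **21**, 3499 (2020).
10. OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, github.com/openai/math (2026).
11. *Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model*, arXiv:2612.44282.
12. A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.
13. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
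14. F. Lin and Z. Shen, arXiv:1805.09475.
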